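\documentclass[leqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\pa}{\partial}
\newcommand{\la}{\lambda}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}

\begin{document}

\title[Boussinesq--Couette threshold via a single energy]{A short proof of the
stability threshold of the two-dimensional Couette flow for the
Navier--Stokes--Boussinesq system via a single weighted energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we give a short proof of a theorem of Niu and Zhao
[arXiv:2409.16216]: the Couette flow at constant temperature on $\T\times\R$ is
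asymptotically stable under Sobolev perturbations of size $\nu^{1/3}$ in the
velocity and $\nu^{2/3}$ in the temperature. We show that one weighted energy of
the full solution is non-increasing for all $t\ge0$, so neither
quasi-linearization nor a division into time regions is needed. The temperature
carries one more derivative than the vorticity, in an anisotropic norm, and all
the multipliers obey a single commutator bound. Data in $H^4$ suffice.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the Navier--Stokes--Boussinesq equations
\begin{equation}\label{eq:B}
\begin{cases}
\pa_tv+v\cdot\nabla v+\nabla P-\nu\Delta v=\varrho e_2,\\
\pa_t\varrho+v\cdot\nabla\varrho-\nu\Delta\varrho=0,\qquad \operatorname{div}v=0,
\end{cases}
\end{equation}
for a velocity $v$, a temperature $\varrho$ and a pressure $P$ on $\T\times\R$.
Here $\T=\R/2\pi\Z$, $e_2=(0,1)$ and $0<\nu\le1$. The sign of the buoyancy force
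is immaterial, since $\varrho$ may be replaced by $-\varrho$.

The Couette flow $v=(y,0)$ with a constant temperature $\rho_0$ and pressure
$\rho_0y$ is a steady state. Write $v=(y,0)+u$, $\varrho=\rho_0+\theta$ and
$\omega=\pa_xu^2-\pa_yu^1$. Then \eqref{eq:B} gives
\begin{equation}\label{eq:o}
\begin{cases}
\pa_t\omega+y\pa_x\omega+u\cdot\nabla\omega-\nu\Delta\omega=\pa_x\theta,\\
\pa_t\theta+y\pa_x\theta+u\cdot\nabla\theta-\nu\Delta\theta=0,\\
u=\nabla^\perp\psi=(-\pa_y\psi,\pa_x\psi),\qquad \Delta\psi=\omega,
\end{cases}
\end{equation}
with data $(u_{\rm in},\theta_{\rm in})$, $\operatorname{div}u_{\rm in}=0$.
The threshold problem asks the following.

\smallskip
\emph{For which $(\alpha,\beta)$ do Sobolev data of sizes
$u_{\rm in}\ll\nu^\alpha$ and $\theta_{\rm in}\ll\nu^\beta$ always lead to
stability?}
\smallskip

When $\theta=0$, the exponent $\alpha=\frac12$ is due to Bedrossian, Vicol and
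Wang \cite{BVW}, and $\alpha=\frac13$ to Masmoudi and Zhao \cite{MZ}, with a
second proof by Wei and Zhang \cite{WZ}. For the coupled system,
$\alpha=\frac12$ was treated in \cite{DWZ}, and in \cite{MZZ} for a finite
channel. Zhang and Zi \cite{ZZ} obtained $(\frac13,\frac56)$, and Niu and Zhao
\cite{NZ} reached $(\frac13,\frac23)$. The proof in \cite{NZ} has two main
features:
\begin{itemize}
\item the solution is decomposed into an approximate solution and an error,
which are estimated at different regularities (quasi-linearization);
\item each part is estimated separately before and after the time $\nu^{-1/6}$,
and the sizes and norms used for the error change at that time.
\end{itemize}
Our aim is to recover their result from one energy inequality. For a function
$g$, let $g_0$ be its average in $x$ and let $g_{\neq}=g-g_0$.

\begin{theorem}\label{thm}
There are absolute constants $\epsilon_1,C>0$ with the following property. Let
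$0<\nu\le1$, $0<\epsilon_0<\epsilon_1$, and
\begin{equation}\label{eq:data}
\|u_{\rm in}\|_{H^4}\le\epsilon_0\nu^{\frac13},\qquad
\|\theta_{\rm in}\|_{H^4}\le\epsilon_0\nu^{\frac23}.
\end{equation}
Then the solution of \eqref{eq:o} is global, and for every $t\ge0$,
\begin{align}
\|\omega_0\|_{L^2}+\nu^{-\frac13}\|\theta_0\|_{L^2}
 &\le C\epsilon_0\nu^{\frac13},\label{eq:c1}\\
\|u^1_{\neq}\|_{L^2}+(1+t)\|u^2\|_{L^2}
 &\le \frac{C\epsilon_0\nu^{\frac13}}{1+t}\,e^{-\frac12\nu^{1/3}t},\label{eq:c2}\\
\|\omega_{\neq}\|_{L^2}+\nu^{-\frac13}\|\theta_{\neq}\|_{L^2}
 &\le C\epsilon_0\nu^{\frac13}e^{-\frac12\nu^{1/3}t}.\label{eq:c3}
\end{align}
\end{theorem}

\begin{remark}
The hypotheses of \cite[Theorem 1.1]{NZ} are
$\|u_{\rm in}\|_{H^{m+1}}\le\epsilon_0\nu^{1/3}$ and
$\|\jb{\pa_x}\theta_{\rm in}\|_{H^m}\le\epsilon_0\nu^{2/3}$ for some $m>5$, and
they imply \eqref{eq:data}. Its conclusions are \eqref{eq:c1}--\eqref{eq:c3},
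with a small constant $\delta_0$ in place of $\frac12$ in the exponentials. Thus
Theorem \ref{thm} contains that theorem. Apart from standard local existence,
everything we use is proved below.
\end{remark}

\begin{remark}
The diffusion enters the energy estimate only through the lower bound
\eqref{eq:damp}, which uses only its vertical part. In particular, if the
thermal diffusivity is any $\kappa\in(0,1]$, the same proof gives Theorem
\ref{thm} with $\min\{\nu,\kappa\}$ in place of $\nu$ in
\eqref{eq:data}--\eqref{eq:c3}.
\end{remark}

\begin{remark}
For related thresholds on other domains, see \cite{CWY} for the plane and
\cite{CJLM,ZZZ} for channels with walls. In particular, \cite{CJLM} obtains
$(\frac13,\frac23)$ on $\T\times[-1,1]$ with Navier-slip conditions. Both
\cite{CJLM} and \cite{ZZZ} use quasi-linearization and divide time at
$\nu^{-1/6}$. Our argument relies on the Fourier transform in $y$ and does not
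cover walls.
\end{remark}

\subsection{Notation}
Throughout, $\la=\nu^{1/3}$, and $\lesssim$ hides only absolute constants. We
write $\|\cdot\|$ and $(\cdot,\cdot)$ for the norm and inner product of $L^2$.
The Fourier transform is unitary, and symbols are identified with the
corresponding Fourier multipliers. Frequencies are $p=(p_1,p_2)\in\Z\times\R$,
and integrals and convolutions in $p$ mean $\sum_{p_1}\int dp_2$. We set
$\jb p=(1+|p|^2)^{1/2}$, $\|g\|_{H^s}=\|\jb p^s\hat g\|$,
$p\times q=p_1q_2-p_2q_1$, and
\[
Sp=(p_1,\;p_2-tp_1),\qquad Tp=\Big(p_1,\;\frac{p_2}{1+t}\Big).
\]
The shear $S$ preserves the measure $dp$ and the product $\times$. Since
$|p\times Sp|=tp_1^2$ and $|p_1|\le\min\{|p|,|Sp|\}$, we have
\begin{equation}\label{eq:Orr}
(1+t)\,p_1^2\le2|p|\,|Sp|.
\end{equation}
Whenever two frequencies $p,q$ occur together, we put
\[
r=p-q,\qquad\text{so that}\qquad p\times q=r\times q=r\times p .
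\]

\subsection{The single-energy method}
We work in the frame of the Couette flow, with the unknowns
\[
(f,h,\phi)(t,x,y)=(\omega,\;2\la^{-1}\theta,\;\psi)(t,x+ty,y).
\]
The change of variables preserves area, so \eqref{eq:o} becomes
\begin{equation}\label{eq:f}
\begin{cases}
\pa_tf+\nabla^\perp\phi\cdot\nabla f-\nu\Delta_tf=\frac\la2\pa_xh,\\
\pa_th+\nabla^\perp\phi\cdot\nabla h-\nu\Delta_th=0,\qquad \Delta_t\phi=f,
\end{cases}
\end{equation}
where $\Delta_t=\pa_x^2+(\pa_y-t\pa_x)^2$ has symbol $-|Sp|^2$. Both $f$ and $h$
have size $\epsilon_0\la$. The proof rests on two observations.

The first concerns the buoyancy. Enhanced dissipation damps the nonzero modes at
a rate comparable to $\la$, so it absorbs $\frac\la2\pa_xh$ if $h$ has one more
$x$-derivative than $f$. This derivative cannot be propagated alone, because its
commutator with the transport contains $\pa_yh$. Adding the full derivative
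$\pa_y$ would cost a further factor $t$ at the echo times $t=r_2/r_1$ of the
velocity. We use the pair $(\pa_x,(1+t)^{-1}\pa_y)$ instead, that is, the weight
$\jb{Tp}$. At the echo times it is comparable to $|r_1|$, and the loss of $1+t$
in its commutator is paid for by \eqref{eq:Orr}.

The second concerns the commutators. The inviscid damping multiplier
$\int_0^tp_1^2|Sp|^{-2}$ is the angle between $p$ and $Sp$, and plane geometry
gives $\angle(p,q)\,|p\times q|\le|p-q|^2$. Together with bounds of the same form
for the other factors, this shows that our full weight $A$ satisfies
\[
|\log A(p)-\log A(q)|\,|p\times q|\lesssim|r|^2+|Sr|^2
\]
for all times and all frequencies, zero modes included. One lemma with two cases
then handles every nonlinear term in both equations.

The remaining ingredients are known. Bounded time-dependent multipliers follow
the ghost weight idea of Alinhac \cite{Al}, and our $G$ and $N$ below are
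variants of the multipliers in \cite{BGM,BVW,DWZ}. Echo multipliers for the
exponent $\frac13$ come from \cite{MZ,WZ}. The Cauchy--Schwarz step
\eqref{eq:echo} is the one of \cite{WZ}, also used in \cite{NZ}. The echo
multiplier closest to ours is that of Knobel \cite{Kn}, which is a convolution in
the horizontal frequency; see also \cite{LWZ}. Knobel also singles out admissible
weights by commutator conditions, and he deals with short times through a factor
$\min\{1,\nu^{1/3}t\}$, at regularity $H^{12}$ or higher. Placing the temperature
gradient at the level of the vorticity is familiar from the stratified problem
\cite{BBCD}, and weights that divide a frequency by $t$ occur in the elliptic
estimates of \cite{BM}. Our contribution is the use of $\jb{Tp}$ for the
buoyancy, the uniform bound of Lemma \ref{lem:comm}, and the resulting proof.

\section{Multipliers and key lemmas}

\subsection{Construction of the multipliers}
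Let $\gamma(t,p)=p_1^2/|Sp|^2$, with $\gamma=0$ when $p_1=0$, and define
\[
G(t,p)=\int_0^t\gamma(s,p)\,ds,\qquad
N(t,p)=\int_0^t\frac{\la\,ds}{1+\la^2(p_2-sp_1)^2}.
\]
For $p_1\neq0$,
\begin{equation}\label{eq:GN}
G=\arctan\frac{p_2}{p_1}-\arctan\frac{p_2-tp_1}{p_1},\qquad
N=\frac{\arctan(\la p_2)-\arctan(\la(p_2-tp_1))}{p_1}.
\end{equation}
Hence for every $p\ne0$, $G(t,p)$ is the angle $\angle(p,Sp)\in[0,\pi]$. Set
\[
M=\jb{\cdot}^{-4}*G,\qquad \Upsilon=\pa_tM=\jb{\cdot}^{-4}*\gamma,\qquad
w=\frac{\la t}2-c(p_1)N,
\]
where $c(0)=\frac12$ and $c(p_1)=1$ for $p_1\neq0$. The weights are
\begin{equation}\label{eq:A}
A_j(t,p)=\jb p^3\jb{Tp}^j\,e^{w-M},\qquad j=0,1.
\end{equation}
We apply $A_0$ to $f$ and $A_1$ to $h$. They are even in $p$, and
$A_j(0,p)=\jb p^{3+j}$. The factor $e^{-M}$ controls the echoes, and $e^w$ gives
the enhanced dissipation. From now on we suppress the argument $t$.

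\subsection{Basic properties of the multipliers}
The first lemma contains all the linear information.

\begin{lemma}\label{lem:lin}
We have $0\le M\lesssim1$, $\gamma\le8\Upsilon$, and
\begin{equation}\label{eq:w}
w\le\frac{\la t}2,\qquad
w\ge\frac{\la t}2-\pi\ \text{ if }p_1\ne0,\qquad
w\ge0\ \text{ if }p_1=0.
\end{equation}
Moreover, for $j=0,1$,
\begin{equation}\label{eq:damp}
\nu|Sp|^2-\pa_t\log A_j\ge\Upsilon+\frac\la2\mathbf 1_{p_1\neq0}.
\end{equation}
\end{lemma}

\begin{proof}
The bound on $M$ follows from $0\le G\le\pi$, and \eqref{eq:w} follows from
$0\le N\le\la t$ and $|p_1|N\le\pi$. If $p_1\ne0$ and $\mu=(0,\mu_2)$ with
$|\mu_2|\le1$, then $|S(p-\mu)|\le|Sp|+1\le2|Sp|$. Thus
$\jb\mu^{-4}\gamma(p-\mu)\ge\gamma(p)/16$, and integration in $\mu_2$ gives
$\Upsilon\ge\gamma/8$.

Let $z=\la(p_2-tp_1)$ and $c=c(p_1)$. Since $\nu|Sp|^2\ge\la z^2$, $c\le1$ and
$z^2+(1+z^2)^{-1}\ge1$,
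\[
\nu|Sp|^2-\pa_tw\ge\la\Big(z^2+\frac c{1+z^2}-\frac12\Big)
\ge\la\Big(c-\frac12\Big)=\frac\la2\mathbf 1_{p_1\ne0}.
\]
As $\pa_tM=\Upsilon$ and $\pa_t\jb{Tp}\le0$, this proves \eqref{eq:damp}.
\end{proof}

The commutator bound starts from two facts of plane geometry.

\begin{lemma}\label{lem:geo}
For nonzero $p,q\in\R^2$,
\begin{equation}\label{eq:geo}
\big|\log\jb p-\log\jb q\big|\,|p\times q|\le|p-q|^2,\qquad
\angle(p,q)\,|p\times q|\le|p-q|^2 .
\end{equation}
\end{lemma}

\begin{proof}
We may assume $|q|\le|p|$. Then $\log(\jb p/\jb q)\le|p-q|/\jb q$ and
$|p\times q|\le|p-q||q|$, which gives the first bound. For
$\alpha=\angle(p,q)\in[0,\pi]$, the inequality
$\frac\alpha2\cos\frac\alpha2\le\sin\frac\alpha2$ yields
$\alpha\sin\alpha\le2(1-\cos\alpha)$. Hence
$\alpha|p\times q|\le2|p||q|(1-\cos\alpha)\le|p-q|^2$.
\end{proof}

\begin{lemma}\label{lem:comm}
Let $a=\log A_j$ with $j\in\{0,1\}$. For all $t\ge0$ and $p,q\in\Z\times\R$,
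\begin{equation}\label{eq:comm}
|a(p)-a(q)|\,|p\times q|\lesssim|r|^2+|Sr|^2 .
\end{equation}
\end{lemma}

\begin{proof}
We may assume $p\times q\neq0$. It suffices to prove \eqref{eq:comm} for each of
the symbols $\log\jb p$, $\log\jb{Tp}$, $M$ and $w$. The first is covered by
\eqref{eq:geo}.

\emph{The symbol $\log\jb{Tp}$.} Since $p\times q=(1+t)\,Tp\times Tq$, we get
from \eqref{eq:geo} and \eqref{eq:Orr} that
\[
\big|\log\jb{Tp}-\log\jb{Tq}\big|\,|p\times q|\le(1+t)|Tr|^2
\le(1+t)r_1^2+r_2^2\le2|r||Sr|+|r|^2 .
\]

\emph{The symbol $M$.} We claim that, for all $p,q\in\Z\times\R$,
\begin{equation}\label{eq:G}
|G(p)-G(q)|\,|p\times q|\le|r|^2+|Sr|^2,\qquad |G(p)-G(q)|\le\pi|r|.
\end{equation}
The first bound is trivial if $p\times q=0$. Otherwise the triangle inequality
for angles gives $|G(p)-G(q)|\le\angle(p,q)+\angle(Sp,Sq)$, and we apply
\eqref{eq:geo} to $(p,q)$ and to $(Sp,Sq)$, using $Sp\times Sq=p\times q$. The
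second bound follows from $0\le G\le\pi$ if $r_1\neq0$, and from
$|\pa_{p_2}G|\le1$ if $r_1=0$.

Now $p\times q=(p-\mu)\times(q-\mu)+r\times\mu$ for every $\mu$. Applying
\eqref{eq:G} to $(p-\mu,q-\mu)$, we obtain
\[
|M(p)-M(q)|\,|p\times q|
\le\int\jb\mu^{-4}\big(|r|^2+|Sr|^2+\pi|\mu||r|^2\big)\,d\mu
\lesssim|r|^2+|Sr|^2 .
\]

\emph{The symbol $w$.} If $r_1=0$, then $p_1=q_1\ne0$ and
$|p\times q|=|p_1||r|$. By \eqref{eq:GN}, $|\pa_{p_2}N|\le\la/|p_1|$, so
$|w(p)-w(q)||p\times q|\le|r|^2$.

Suppose $r_1\ne0$. For every $p$, including $p_1=0$, we have $|p_1|N(p)\le\pi$
and
\[
|p_2|N(p)\le\int_0^t\frac{\la|p_2-sp_1|}{1+\la^2(p_2-sp_1)^2}\,ds+t|p_1|N(p)
\le\frac t2+\pi t\le4t .
\]
Thus $N(p)|r\times p|\le4t|r_1|+\pi|r_2|$, and the same holds with $q$ in place
of $p$. The term $\la t/2$ cancels in $w(p)-w(q)$, so
\[
|w(p)-w(q)|\,|p\times q|\le N(p)|r\times p|+N(q)|r\times q|
\lesssim tr_1^2+|r|^2,
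\]
where we used $|r_1|\ge1$. We conclude by \eqref{eq:Orr}.
\end{proof}

\subsection{Nonlinear interaction}
The next lemma serves for both equations in \eqref{eq:f}.

\begin{lemma}\label{lem:NL}
Let $g$ and $\nabla\phi$ be real-valued and belong to $H^\infty=\bigcap_sH^s$,
and let $f=\Delta_t\phi$. For $A=A_j$, $j\in\{0,1\}$, the quantity
$I=\big(A(\nabla^\perp\phi\cdot\nabla g),Ag\big)$ satisfies
\begin{equation}\label{eq:NL}
\begin{aligned}
|I|\lesssim{}&\|A_0f\|\,\|Ag_{\neq}\|^2
+\|A_0f_{\neq}\|\,\|Ag_{\neq}\|\,\|Ag\|\\
&+\la^{-1}\|\sqrt\Upsilon A_0f\|\,\|\sqrt\Upsilon Ag\|\,\|Ag\| .
\end{aligned}
\end{equation}
\end{lemma}

\begin{proof}
By Plancherel's theorem,
\[
I=\frac1{2\pi}\iint A(p)^2H(p,q)\,dp\,dq,\qquad
H(p,q)=\frac{p\times q}{|Sr|^2}\,
\operatorname{Re}\big(\hat f(r)\hat g(q)\overline{\hat g(p)}\big),
\]
and the integral converges absolutely. Since $f$ is real, $H(q,p)=-H(p,q)$.
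Therefore
\[
I=\frac1{2\pi}\iint_{A(p)>A(q)}\big(A(p)^2-A(q)^2\big)H(p,q)\,dp\,dq .
\]
On this set $A(p)^2-A(q)^2\le2A(p)^2\min\{1,|a(p)-a(q)|\}$, where $a=\log A$.
With $F=A_0|\hat f|$ and $V=A|\hat g|$, it follows that
\begin{gather*}
|I|\lesssim\iint_{p\times q\neq0}\mathcal K(p,q)\,F(r)V(q)V(p)\,dp\,dq,\\
\mathcal K=\min\{1,|a(p)-a(q)|\}\,\frac{|p\times q|}{|Sr|^2}\,
\frac{A(p)}{A(q)A_0(r)} .
\end{gather*}

If $p\times q\neq0$, then at least two of $p_1,q_1,r_1$ are nonzero. So
\eqref{eq:w} gives
$w(p)-w(q)-w(r)\le2\pi-\frac{\la t}2\mathbf 1_{q_1r_1\neq0}$. Using also
$\jb{Tp}\le2\jb{Tq}\jb{Tr}$ and $0\le M\lesssim1$, we find for both values of $j$
that
\begin{equation}\label{eq:ratio}
\frac{A(p)}{A(q)A_0(r)}\lesssim
\frac{\jb p^3\jb{Tr}}{\jb q^3\jb r^3}\,
\exp\Big(-\frac{\la t}2\mathbf 1_{q_1r_1\ne0}\Big).
\end{equation}
We now show that
\begin{equation}\label{eq:K}
\mathcal K\lesssim\jb r^{-2}+\jb{Sr}^{-2}+\jb q^{-2}
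+\la^{-1}\gamma(r)\jb q^{-2}.
\end{equation}

\emph{Transport: $|r|\le|q|$.} Here $\jb p\le2\jb q$. By \eqref{eq:comm},
\eqref{eq:ratio} and $\jb{Tr}\le\jb r$,
\[
\mathcal K\lesssim\Big(1+\frac{|r|^2}{|Sr|^2}\Big)\jb r^{-2}
\lesssim\jb r^{-2}+\jb{Sr}^{-2}.
\]
The last step holds because either $Sr=r$ or $|Sr|\ge1$.

\emph{Reaction: $|r|>|q|$.} Here $\jb p\le2\jb r$. Also $|Sr|\ge1$: this is clear
if $r_1\ne0$, and otherwise $q_1\neq0$ and $|Sr|=|r|>|q|\ge1$. From
$|r_2|\le|Sr|+t|r_1|$ we get $\jb{Tr}\le1+2|r_1|+|Sr|/(1+t)$, and hence
\[
\jb{Tr}\le4|Sr|,\qquad |r_1|\jb{Tr}\le3r_1^2+\frac{|Sr|^2}{1+t}.
\]
Since $p\times q=Sr\times q-tr_1q_1$, we deduce
\[
\frac{\jb{Tr}\,|p\times q|}{|Sr|^2}
\le|q|\,\frac{\jb{Tr}}{|Sr|}+t|q_1|\,\frac{|r_1|\jb{Tr}}{|Sr|^2}
\le5|q|+3t|q_1|\gamma(r).
\]
The last term vanishes unless $q_1r_1\neq0$, and in that case \eqref{eq:ratio}
supplies the factor $e^{-\la t/2}$. As $te^{-\la t/2}\le\la^{-1}$, we obtain
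$\mathcal K\lesssim\jb q^{-2}(1+\la^{-1}\gamma(r))$. This proves \eqref{eq:K}.

The functions $\jb\cdot^{-2}$ and $\jb{S\,\cdot}^{-2}$ have the same finite norm
in $L^2(\Z\times\R)$. By the inequalities of Cauchy--Schwarz and Young, the first
three terms of \eqref{eq:K} therefore define a trilinear form that is bounded on
$L^2\times L^2\times L^2$, uniformly in $t$. We apply this on each of the sets
$\{p_1q_1\ne0\}$, $\{q_1r_1\ne0\}$ and $\{p_1r_1\ne0\}$, which cover the domain
of integration, and obtain the first line of \eqref{eq:NL}. For the last term of
\eqref{eq:K}, Cauchy--Schwarz and the definition of $\Upsilon$ give
\begin{equation}\label{eq:echo}
\begin{aligned}
&\iint\gamma(r)\jb q^{-2}F(r)V(q)V(p)\,dp\,dq\\
&\quad\le\Big(\iint\gamma(r)F(r)^2V(q)^2\,dp\,dq\Big)^{\frac12}
\Big(\iint\gamma(p-q)\jb q^{-4}V(p)^2\,dp\,dq\Big)^{\frac12}\\
&\quad=\|\sqrt\gamma F\|\,\|V\|\,\|\sqrt\Upsilon V\| .
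\end{aligned}
\end{equation}
Since $\gamma\le8\Upsilon$, this gives the second line of \eqref{eq:NL}.
\end{proof}

\section{Estimates of $\omega$ and $\theta$}

In the moving frame, after the pressure is eliminated, the velocity and the
temperature solve a semilinear parabolic system whose coefficients depend only on
$t$. The standard local theory gives a unique maximal solution in
$C([0,t_*);H^4)$. It lies in $H^\infty$ for $0<t<t_*$, and its $H^4$ norm is
unbounded if $t_*<\infty$. For this solution, define
\begin{gather*}
E=\|A_0f\|^2+\|A_1h\|^2,\qquad
E_{\neq}=\|A_0f_{\neq}\|^2+\|A_1h_{\neq}\|^2,\\
D=\|\sqrt\Upsilon A_0f\|^2+\|\sqrt\Upsilon A_1h\|^2+\frac\la4E_{\neq}.
\end{gather*}
The function $E$ is continuous on $[0,t_*)$.

\begin{proposition}\label{prop}
There is an absolute constant $C_0$ such that, for $0<t<t_*$,
\begin{equation}\label{eq:E}
\frac12\frac{dE}{dt}+D\le C_0\la^{-1}E^{\frac12}D .
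\end{equation}
\end{proposition}

\begin{proof}
Pair the two equations of \eqref{eq:f} with $A_0^2f$ and $A_1^2h$ respectively,
and add. By \eqref{eq:damp},
\[
\frac12\frac{dE}{dt}+D+\frac\la4E_{\neq}
\le\frac\la2\big|(A_0\pa_xh,A_0f)\big|+|I_0|+|I_1|,
\]
where $I_0$ and $I_1$ denote the quantity $I$ of Lemma \ref{lem:NL} for
$(j,g)=(0,f)$ and $(j,g)=(1,h)$. The buoyancy term involves only nonzero modes,
and $|p_1|A_0\le A_1$. Hence
\[
\frac\la2\big|(A_0\pa_xh,A_0f)\big|
\le\frac\la2\|A_1h_{\neq}\|\,\|A_0f_{\neq}\|\le\frac\la4E_{\neq}.
\]
Finally, \eqref{eq:NL} gives
$|I_0|+|I_1|\lesssim E^{\frac12}(E_{\neq}+\la^{-1}D)
\lesssim\la^{-1}E^{\frac12}D$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm}]
Take $\epsilon_1=1/(3C_0)$. By \eqref{eq:data},
\[
E(0)^{\frac12}\le\|u_{\rm in}\|_{H^4}+2\la^{-1}\|\theta_{\rm in}\|_{H^4}
\le3\epsilon_0\la<\la/C_0 .
\]
By \eqref{eq:E}, $E$ is non-increasing as long as $E^{1/2}<\la/C_0$. By
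continuity it is therefore non-increasing on $[0,t_*)$, and
$E^{1/2}\le3\epsilon_0\la$ there.

This bounds $\|f\|_{H^3}$ and $(1+t)^{-1}\|h\|_{H^4}$. The $L^2$ estimate for the
velocity equation reads $\frac d{dt}\|u\|^2\le2\|u\|^2+2\|u\|\|\theta\|$. Hence
the $H^4$ norms of the velocity and the temperature in the moving frame stay
bounded on bounded time intervals, and $t_*=\infty$.

By Lemma \ref{lem:lin} and \eqref{eq:A}, the bound on $E$ also gives
\begin{equation}\label{eq:final}
\|(f_0,h_0)\|_{H^3}+e^{\la t/2}\|(f_{\neq},h_{\neq})\|_{H^3}
\lesssim\epsilon_0\la\qquad(t\ge0).
\end{equation}
The change of variables preserves $L^2$ norms and averages in $x$, so
\eqref{eq:c1} and \eqref{eq:c3} follow. In the moving frame, the Fourier
transforms of $u^1_{\neq}$ and $u^2$ are supported in $\{p_1\neq0\}$. There, by
\eqref{eq:Orr}, their moduli are at most
\[
\frac{|\hat f|}{|Sp|}\le\frac{2|p|}{1+t}|\hat f|
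\qquad\text{and}\qquad
\frac{|p_1||\hat f|}{|Sp|^2}\le\frac{4|p|^2}{(1+t)^2}|\hat f|,
\]
respectively. Thus
$\|u^1_{\neq}\|+(1+t)\|u^2\|\lesssim(1+t)^{-1}\|f_{\neq}\|_{H^2}$, and
\eqref{eq:final} gives \eqref{eq:c2}.
\end{proof}

\end{document}
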